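\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\spe{\mathrm{sp}}
\def\mult{\mathrm{mult}}
\def\lct{\mathrm{lct}}

\title{The Hodge spectrum and the multiplicity of a plane curve singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(\C^2,0)\to(\C,0)$ be a reduced singular germ. We give explicit formulas for the multiplicity of $f$ in terms of its Hodge spectrum in two cases: when $f$ is Newton non-degenerate, and when the branches sharing a tangent line also share a smooth curve of maximal contact. In particular, the spectrum determines the multiplicity of every curve with at most two branches.
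\end{abstract}
\maketitle

\section*{Introduction}

The \emph{Hodge spectrum} of a reduced singular germ $f:(\C^2,0)\to(\C,0)$ is a finite collection of rational numbers in $(0,2)$. They are logarithms of the monodromy eigenvalues, selected by the Hodge filtration on the cohomology of the Milnor fibre (see \cite{St,vS}). If $f$ is irreducible, the spectrum determines the topological type (see \cite{Sa}). For reducible curves this fails, by examples of Schrauwen, Steenbrink and Stevens \cite{SSS}. It is then natural to ask whether the spectrum still determines the multiplicity $m$.

Finer invariants are known to detect such data. The Floer cohomology of the iterates of the monodromy determines $m$ \cite{McL}, and the Seifert form determines the intersection numbers of the branches \cite{Ka}. For the spectrum there are two classical tools. A'Campo's formula \cite{AC} gives $m$ unless the curve has exactly two tangent lines. The smallest spectral number gives $m$ if there are two tangent lines of the same multiplicity. The difficult case is that of two tangent lines of different multiplicities. The first exceptional divisor then has valency two, and its contribution to the usual formulas cancels.

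In this paper we recover that divisor from the Fourier transform of the spectrum. We attach to the spectrum real numbers $P(k)$, which are non-positive for $2\le k<m$. We express $P(m)$ as a sum over the cones of a toric embedded resolution. The first exceptional divisor contributes a positive term, and the main work is to show that the remaining cones do not outweigh it.

This yields a formula for $m$ when the branches sharing a tangent line have a common smooth curve of maximal contact (Theorem \ref{A}). There is no restriction on the number of branches or of characteristic exponents. A modification of $P(k)$ yields a formula for all Newton non-degenerate germs (Theorem \ref{B}). We know of no earlier results of this kind.

We do not settle the question for all reduced plane curves. Corollary \ref{C} describes the case which remains open, and Example \ref{D6} shows that $P(m)$ can be negative in general.

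The Fourier sums which appear are of the type found in the $G$-signature theorem \cite{AS}. Writing them as sums of $1/xy$ over lattice points is a standard device in the theory of Dedekind sums (see \cite{Sc}).

\section{Invariants of plane curve singularities}\label{inv}

Throughout, $f$ is reduced, of multiplicity $m\ge2$. We denote by $\spe(\lambda)$ the multiplicity of $\lambda$ in the spectrum and by $\lambda_1$ the smallest spectral number. The number of branches is $\spe(1)+1$.

Consider an embedded resolution of $f$ which begins with the blow-up of the origin. Its dual graph has an \emph{exceptional vertex} for each exceptional curve $E_v$ and an \emph{arrow} for each branch. Arrows count as vertices, and the edges leading to them count as edges. Let $N_v$ be the order of $f$ along the curve $v$. Thus $N_v=1$ for an arrow and $N_v\ge m$ otherwise. For $v$ exceptional, let $\delta_v$ be its valency and let $b_v=-E_v^2$. Then
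\begin{equation}\label{self}
b_vN_v=\sum_{w\sim v}N_w .
\end{equation}

\begin{theorem}[see \cite{SSS,Bu}]\label{formula}
For $0<\lambda<1$ we have
\[
\spe(\lambda)=\varepsilon(\lambda)+\sum_{v\,:\,\lambda N_v\in\Z}\Big(-1+\sum_{w\sim v}\{\lambda N_w\}\Big),
\]
where $\{\cdot\}$ is the fractional part and $\varepsilon(\lambda)$ is the number of edges $vw$ with $\lambda N_v,\lambda N_w\in\Z$.
\end{theorem}

Set $((t))=\{t\}-\frac12$ for $t\notin\Z$ and $((t))=0$ for $t\in\Z$. Theorem \ref{formula} gives
\begin{align}
\spe(\lambda)+\spe(1-\lambda)&=\sum_{v\,:\,\lambda N_v\in\Z}(\delta_v-2),\label{even}\\
\spe(\lambda)-\spe(1-\lambda)&=2\sum_{v\,:\,\lambda N_v\in\Z}\ \sum_{w\sim v}((\lambda N_w)).\label{odd}
\end{align}
For $N\ge2$ put $\chi(N)=\sum_{N_v=N}(\delta_v-2)$. Taking $\lambda=1/N$ in (\ref{even}) and using descending induction on $N$, we see that the spectrum determines $\chi$.

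We also use the following properties of the log canonical threshold.

\begin{theorem}[see \cite{Va} and {\cite[Sections 8 and 9]{Ko}}]\label{lct}
If $f_m$ is the initial form of $f$, then $\lct(f_m)\le\lct(f)=\lambda_1\le 2/m$.
\end{theorem}

\section{Statement of main results}\label{results}

\begin{definition}
For positive integers $k,N,N'$ we set
\[
T_k(N,N')=\sum\frac1{xy},
\]
where $(x,y)$ runs through the pairs of coprime nonzero integers with $xN+yN'=k$. This series converges absolutely. With $\mu$ the M\"obius function, we define
\[
F(k)=-\frac{2\pi}{k}\sum_{0<\lambda<1}\spe(\lambda)\sin(2\pi k\lambda),
\qquad
P(k)=\sum_{j\mid k}\frac{\mu(j)}{j^2}F(k/j),
\]
\[
\tilde P(k)=P(k)-\sum_{N\ge2}\chi(N)\,T_k(N,1).
\]
Let $M(f)$ be the least integer $k\ge2$ such that
\[
\chi(k)\ne0,\quad\mbox{ or }\quad k\lambda_1=2,\quad\mbox{ or }\quad P(k)>0,
\]
with $M(f)=\infty$ if there is none. Define $\tilde M(f)$ in the same way, with $\tilde P$ instead of $P$.
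\end{definition}

All these numbers depend only on the spectrum.

A smooth curve has \emph{maximal contact} with a branch if its intersection number with the branch is maximal among smooth curves. For a smooth branch this means that the curve is the branch itself.

\begin{definition}
The germ $f$ satisfies condition (MC) if, for each tangent line $L$ of $f$, there is a smooth curve having maximal contact with every branch tangent to $L$.
\end{definition}

\begin{theorem}\label{A}
Every reduced singular germ satisfies $\mult(f)\le M(f)$. Equality holds in each of the following cases:
\begin{enumerate}
\item[(i)] the number of tangent lines is not two;
\item[(ii)] there are two tangent lines, of the same multiplicity in $f_m$;
\item[(iii)] $f$ satisfies {\rm (MC)}.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) are the classical ones. Recall that $f$ is \emph{Newton non-degenerate} if, in some coordinates, the restriction of $f$ to each compact edge of its Newton polygon defines a reduced curve in $(\C^*)^2$.

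\begin{theorem}\label{B}
If $f$ is Newton non-degenerate, then $\mult(f)=\tilde M(f)$.
\end{theorem}

\begin{corollary}\label{C}
Let $f$ and $g$ be reduced singular germs with the same spectrum. They have the same multiplicity if both satisfy {\rm (MC)}, or if both are Newton non-degenerate, or if one of them has at most two branches.

In general, if $\mult(f)<\mult(g)$, then $f$ has exactly two tangent lines, of different multiplicities, and does not satisfy {\rm (MC)}.
\end{corollary}

\section{Toric embedded resolutions of plane curves}\label{toric}

In this section we recall resolution by toric modifications (see \cite{Oka,GGP}) and fix notation.

A \emph{chart} is a point of the strict transform lying on exactly one exceptional curve, together with local coordinates $(X,Y)$ in which that curve is $X=0$. The total transform of $f$ is $X^{N_0}f_o$, where $f_o(0,Y)$ has finite order $\kappa_0\ge1$. We call $(N_0,\kappa_0)$ the \emph{type} of the chart. If $\kappa_0=1$, we always take $Y=f_o$.

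Blowing up the origin gives one \emph{initial chart} for each tangent line. Its type is $(m,a)$, where $a$ is the multiplicity of that line in $f_m$.

In any chart, let $(N,\kappa)$ run through the vertices of the Newton polygon of $X^{N_0}f_o$, and put
\[
h(\tau)=\min\,(N+\kappa\tau),\qquad \tau\ge0.
\]
A \emph{cell} is a vertex $Q=(N,\kappa)$ with $\kappa\ge1$, together with the interval $I_Q$ on which $h(\tau)=N+\kappa\tau$. The cells $(m,a)$ of the initial charts are called \emph{initial}. If $Y$ does not divide $f_o$, the last vertex has the form $(N_\infty,0)$ with $N_\infty>N_0$, and it is not a cell.

If $\kappa_0=1$, we leave the chart unchanged. If $\kappa_0\ge2$, then $h$ has a breakpoint, because $f_o$ is reduced. We then perform the toric modification given by a regular subdivision of $\R^2_{\ge0}$ containing the rays through $(1,\tau)$, for all breakpoints $\tau$.

An interior ray with primitive vector $(p,q)$ gives a divisor of multiplicity $p\,h(q/p)$. Suppose that $\tau=q/p$ is a breakpoint, at which the slope of $h$ drops by $\Delta$. The strict transform meets the open orbit of this divisor at finitely many points. They give new charts, of types $(N',\kappa')$ with
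\begin{equation}\label{children}
N'=p\,h(\tau),\qquad \sum\kappa'=\Delta/p .
\end{equation}

Each modification dominates the blow-up of a point where the total transform does not have normal crossings. Hence the process ends with an embedded resolution. It has the following properties.
\begin{enumerate}
\item[(R1)] The first exceptional divisor $v_0$ is the only vertex with $N_v=m$. Its valency is the number of tangent lines.
\item[(R2)] The edges correspond to the two-dimensional cones of all the charts. The cone containing $(0,1)$ is omitted if $Y\nmid f_o$, and otherwise it gives an edge to an arrow.
\item[(R3)] If the first cone of an initial chart is spanned by $(1,0)$ and $(s,1)$, then this chart lowers $E_{v_0}^2$ by $s$.
\end{enumerate}

\begin{lemma}\label{mc}
If $f$ satisfies {\rm (MC)}, the initial charts can be chosen so that none of their breakpoints is an integer.
\end{lemma}
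\begin{proof}
Let $Y=0$ be the strict transform of the common curve of maximal contact. An integer breakpoint $j$ would give a branch $Y=\gamma X^j+\cdots$ with $\gamma\ne0$. The curve $Y=\gamma X^j$ is the strict transform of a smooth curve which has greater intersection number with this branch. This is a contradiction.
\end{proof}

\section{Computation of the numbers $P(k)$}\label{comp}

\begin{proposition}\label{graph}
For $k\ge2$ and any resolution as in Section \ref{inv},
\[
P(k)=\sum_{v\,:\,N_v=k}b_v+\sum_{\mathrm{edges}\ vw}T_k(N_v,N_w).
\]
\end{proposition}
\begin{proof}
The expansion $((t))=-\sum_{y\ge1}\sin(2\pi yt)/\pi y$ gives, for all $k\ge1$,
\[
-2\pi\sum_{j \bmod N}((jN'/N))\sin(2\pi jk/N)=\sum_{xN+yN'=k,\ y\ne0}\frac Ny ,
\]
where the right-hand side is summed symmetrically in $y$. Both sides vanish if $N=1$. By (\ref{odd}), $kF(k)$ is therefore the sum of these expressions over all ordered pairs $(v,w)$ of adjacent vertices, with $(N,N')=(N_v,N_w)$.

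We add the two series attached to an edge. They are indexed by the lattice points of the same line. Their terms tend to zero and their symmetric truncations can be matched up to a bounded number of terms, so they can be added termwise. A point with $xy\ne0$ contributes
\[
\frac{N_v}y+\frac{N_w}x=\frac k{xy}.
\]
A point with $x=0$ exists if and only if $N_w\mid k$, and it contributes $N_vN_w/k$. The case $y=0$ is symmetric. Define $b_w$ for arrows by (\ref{self}). We get
\[
F(k)=\sum_{w\,:\,N_w\mid k}b_w\Big(\frac{N_w}k\Big)^2+\sum_{\mathrm{edges}\ vw}\ \sum_{\substack{xN_v+yN_w=k\\ xy\ne0}}\frac1{xy}.
\]
Now group the pairs $(x,y)$ by their greatest common divisor and apply M\"obius inversion. The numbers $b_w$ of the arrows occur only in $P(1)$.
\end{proof}

\begin{corollary}\label{sign}
For $2\le k\le m$, every term of every series $T_k(N_v,N_w)$ is negative. In particular, $P(k)\le0$ for $2\le k<m$.
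\end{corollary}
\begin{proof}
One end of each edge is exceptional, so $xN_v+yN_w>m$ if $x,y\ge1$.
\end{proof}

\begin{corollary}\label{chain}
Suppose that the exceptional vertices form a chain. Then $\tilde P(k)$ is given by the formula of Proposition \ref{graph}, after deleting all the arrows and attaching one arrow at each end of the chain, the numbers $b_v$ being unchanged. In particular, $\tilde P(k)\le0$ for $2\le k<m$.
\end{corollary}
\begin{proof}
The number $\delta_v-2$ equals the number of arrows at $v$ minus the number of ends of the chain at $v$. A chain with one vertex has both ends there. The sign follows as in Corollary \ref{sign}.
\end{proof}

Until the end of Section \ref{est}, we assume that $f$ has exactly two tangent lines, and we use a resolution as in Section \ref{toric}. Every cell then has $\kappa<m$.

\begin{notation}
For a cell $Q=(N,\kappa)$ put
\[
C(Q)=\{c\in\Z\mid cN+b\kappa=m\mbox{ for some }b\in\Z\mbox{ coprime to }c\}.
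\]
We have $0\notin C(Q)$, since $\kappa<m$. Let $J_Q\subset(0,1]$ be the image of $I_Q$ under $\tau\mapsto t=m/h(\tau)$. The \emph{weight} of $Q$ is
\[
w(Q)=\frac\kappa m\int_{J_Q}\sum_{c\in C(Q)}\frac{dt}{(c-t)^2},
\]
where the term $c=1$ is omitted if $Q$ is initial.
\end{notation}

\begin{proposition}\label{cells}
Let $\tau_1,\tau_2$ be the first breakpoints of the two initial charts, equal to $\infty$ if there is none. Then
\[
P(m)=1+\frac1{\tau_1}+\frac1{\tau_2}-\sum_Qw(Q).
\]
\end{proposition}
\begin{proof}
Consider an edge given by a cone with primitive generators $u,u'$, dual to a vertex $Q=(N,\kappa)$. Its ends have multiplicities $\langle u,Q\rangle$ and $\langle u',Q\rangle$. The substitution $(c,b)=xu+yu'$ identifies the coprime solutions $(x,y)$ with the coprime solutions of $cN+b\kappa=m$. There are none if $\kappa=0$, since then $N>m$.

By (R1), the only solution with $xy=0$ is $(c,b)=(1,0)$, in the first cone of an initial chart. All other solutions have $xy<0$, by Corollary \ref{sign}. Write $u=(p,q)$ and $u'=(p',q')$ with $pq'-p'q=1$. Then $y=pb-qc$ and $x=q'c-p'b$, and therefore
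\[
\frac1{xy}=-\int_{q/p}^{q'/p'}\frac{d\tau}{(c\tau-b)^2}.
\]
This includes the case $u'=(0,1)$. Since $c\tau-b=(c\,h(\tau)-m)/\kappa$, the change of variables $t=m/h(\tau)$ turns the integrand into $(\kappa/m)(c-t)^{-2}\,|dt|$. This accounts for the weights.

It remains to count $b_{v_0}$ and the terms $c=1$ of the initial cells. By (R3), the $i$-th initial chart adds $s$ to the original value $1$ of $b_{v_0}$. Its terms $c=1$ contribute $-\int_{1/s}^{\tau_i}\tau^{-2}d\tau=-s+1/\tau_i$. If the chart is unchanged, then $s=0$ and both contributions vanish.
\end{proof}

For $0\le t<1$ put
\[
G(t)=\int_0^t\sum_{c\ne0}\frac{dr}{(c-r)^2}=\sum_{c\ge1}\frac{2t}{c^2-t^2}.
\]
This function is increasing, and $G(t)\le4t$ for $t\le\frac12$.

\begin{lemma}\label{tree}
Consider a non-initial chart of type $(N_0,\kappa_0)$. The total weight of its cells and of the cells of all charts above it is at most $(\kappa_0/m)\,G(m/N_0)$.
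\end{lemma}
\begin{proof}
We argue by induction from the last charts. Let $\kappa(t)$ be the ordinate of the cell $Q$ with $t\in J_Q$, or $0$ if there is no such cell. The cells of the chart weigh at most $m^{-1}\int_0^{m/N_0}\kappa(t)G'(t)\,dt$.

Consider a breakpoint with parameter $t_j$ and drop $\Delta_j$. By (\ref{children}) and induction, the charts above it weigh at most
\begin{equation}\label{above}
\frac{\Delta_j}{pm}\,G(t_j/p)\le\frac{\Delta_j}m\,G(t_j).
\end{equation}
Finally, $\sum_j\Delta_jG(t_j)=\int_0^{m/N_0}(\kappa_0-\kappa(t))G'(t)\,dt$.
\end{proof}

\section{Estimates for the weights}\label{est}

We treat two situations simultaneously.

\smallskip
\emph{Situation A.} The germ satisfies (MC). We choose the initial charts as in Lemma \ref{mc} and set $\Phi=P(m)$.

\smallskip
\emph{Situation B.} The germ is Newton non-degenerate. We set $\Phi=\tilde P(m)$. A tangent line with $a\ge2$ is a coordinate axis, and in its initial chart we use the monomial coordinates of the blow-up. All non-initial charts then have $\kappa_0=1$, so the exceptional vertices form a chain.

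By Corollary \ref{chain}, Proposition \ref{cells} computes $\Phi$ after two changes. First, the cells of the non-initial charts are discarded. Second, an initial chart with last vertex $(N_\infty,0)$ receives an \emph{extra cell} $Q=(N_\infty,1)$, with $J_Q=(0,m/N_\infty]$. This occurs only if $a\ge2$.

\smallskip
Fix an initial chart, of type $(m,a)$, and put $\alpha=a/m$. If $t\in J_Q$ for a cell $Q=(N,\kappa)$ of this chart, put $\theta=\kappa/m$ and $C=C(Q)$. For the remaining $t\in(0,1)$, put $\theta=0$ and $C=\emptyset$. We define, outside the finitely many endpoints,
\begin{equation}\label{psi}
\psi(t)=\theta\sum_{c\in C}\frac1{(c-t)^2}-\frac\alpha{(1-t)^2}+(\alpha-\theta).
\end{equation}

\begin{lemma}\label{lower}
If $\psi_1,\psi_2$ are the functions of the two initial charts, then
\[
\Phi\ge1-\int_0^1\psi_1\,dt-\int_0^1\psi_2\,dt.
\]
\end{lemma}
\begin{proof}
On the initial cell, the term $c=1$ in (\ref{psi}) cancels the second term. Over the rest of $(0,1)$, the integral of $\alpha(1-t)^{-2}$ is $1/\tau_i$. By Proposition \ref{cells}, it remains to bound the weight of the non-initial charts by the integrals of $\alpha-\theta\ge0$.

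In Situation B these charts have been discarded. In Situation A every breakpoint has $p\ge2$. Hence the left-hand side of (\ref{above}) is at most $4\Delta_jt_j/(p^2m)\le\Delta_jt_j/m$. The sum of these numbers is $\int_0^1(\alpha-\theta)\,dt$.
\end{proof}

Put $L(t)=(1-t)^{-2}-1\ge0$. Then
\begin{equation}\label{psi2}
\psi(t)=\theta\Big(\sum_{c\in C}\frac1{(c-t)^2}-\frac1{(1-t)^2}\Big)-(\alpha-\theta)L(t).
\end{equation}

\subsection*{The possible sets $C$}
Suppose that $C\ne\emptyset$. Then $d=\gcd(N,\kappa)$ divides $m$. Put $e=\kappa/d$ and $n=m/d$, so that $\theta=e/n<1$. The equation $c(N/d)+be=n$ shows the following.
\begin{itemize}
\item The set $C$ lies in one residue class modulo $e$. If this class contains $1$, then $1\in C$.
\item No element of $C$ is divisible by a prime which divides $n$ but not $e$.
\end{itemize}
For $e\ge3$ and $0\le r\le1$, the sum below is increasing in $r$, and hence
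\begin{equation}\label{U}
\sum_{j\ne0}\frac1{(je+r)^2}\le\frac{\pi^2}{e^2\sin^2(\pi/e)}-1<
\begin{cases}0.463&\mbox{if }e=3,\\ 0.234&\mbox{if }e\ge4.\end{cases}
\end{equation}

\begin{lemma}\label{II}
If $1\notin C$, then either $\psi(t)\le0$ or
\[
\psi(t)\le\theta\big((1+t)^{-2}-0.537\,(1-t)^{-2}\big).
\]
\end{lemma}
\begin{proof}
We may assume that $C\ne\emptyset$, so that $e\ge2$. For $c\ne0$ we have $|c-t|\ge|c|(1-t)$. If $-1\notin C$, then $\sum_{c\in C}c^{-2}\le2\sum_{j\ge1}(2j)^{-2}<1$, and (\ref{psi2}) gives $\psi\le0$. If $-1\in C$, then $e\ge3$, and (\ref{U}) gives $\sum_{c\in C\setminus\{-1\}}c^{-2}<0.463$.
\end{proof}

For the case $1\in C$ we introduce the functions
\[
S_q(t)=\sum_{\gcd(c,q)=1,\ c\ne0,1}\frac1{(c-t)^2}.
\]
They are convex on $[0,1]$. The partial fraction expansion of $\pi^2\csc^2\pi t$ gives
\begin{align*}
S_1&=\pi^2\csc^2\pi t-t^{-2}-(1-t)^{-2},\\
S_2&=\tfrac{\pi^2}4\sec^2\tfrac{\pi t}2-(1-t)^{-2},\\
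S_3&=\pi^2\csc^2\pi t-\tfrac{\pi^2}9\csc^2\tfrac{\pi t}3-(1-t)^{-2},\\
S_6&=S_2-\tfrac{\pi^2}{36}\sec^2\tfrac{\pi t}6 .
\end{align*}
We need the following values, which are rounded upwards.
\begin{equation}\label{table}
\begin{array}{c|cccc}
t&0&0.4&0.6&1\\ \hline
S_1&2.290&1.884&1.884&2.290\\
S_2&1.468&0.993&0.892&0.823\\
S_3&1.925&1.506&1.488&1.828\\
S_6&1.194&0.706&0.589&0.457
\end{array}
\end{equation}
Summing the integrals $\int_0^1(c-t)^{-2}dt=1/(c(c-1))$, we also get
\begin{equation}\label{int}
\int_0^1S_1\,dt=2,\qquad\int_0^1S_3\,dt=1+\frac\pi{3\sqrt3},\qquad\int_0^1S_6\,dt=1-\frac\pi{6\sqrt3}.
\end{equation}

If $1\in C$, then (\ref{psi2}), (\ref{U}) and the description of $C$ give
\begin{equation}\label{I}
\psi(t)\le B(t)-(\alpha-\theta)L(t),
\end{equation}
where $B$ is as follows.
\[
\begin{array}{c|l|c|c}
\mbox{row}&(e,n)&\theta&B\\ \hline
1&(1,2),\ (2,4)&1/2&S_2/2\\
2&(1,3)&1/3&S_3/3\\
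3&(2,3)&2/3&2S_6/3\\
4&(1,5)&1/5&S_1/5\\
5&(1,4),\mbox{ or }e=2,\ n\ge5&\le2/5&\theta S_2\\
6&e=1,\ n\ge6&\le1/6&0.382\\
7&e=3&\le3/4&0.463\,\theta\\
8&e\ge4&<1&0.234\,\theta
\end{array}
\]

\begin{lemma}\label{gap}
If the cell is not initial and $1\in C$, then
\[
(\alpha-\theta)L(t)\ge\theta^2\,W(t),\qquad\mbox{where }W(t)=\frac{t^2(2-t)}{(1-t)^3}.
\]
\end{lemma}
\begin{proof}
With $h=m/t$, the claim is equivalent to $(h-m)(a-\kappa)\ge\kappa^2$. For an extra cell this holds because $\kappa=1$, $a\ge2$ and $h\ge m+1$.

For any other cell we have $N>m$, and $1\in C$ means that $\kappa$ divides $N-m$. So $N-m\ge\kappa$. From $h=N+\kappa\tau\le m+a\tau$ we get $(a-\kappa)\tau\ge\kappa$ and $h-m\ge\kappa\tau$. Multiplying these inequalities gives the claim.
\end{proof}

\subsection*{Integration of the estimates}

\begin{lemma}\label{generic}
If $\alpha\le\frac14$, then $\int_0^1\psi\,dt\le\frac12$. If $\alpha>\frac14$ and $\alpha\notin\{\frac13,\frac12,\frac23\}$, then $\int_0^1\psi\,dt<\frac12$.
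\end{lemma}
\begin{proof}
By (\ref{psi2}) we always have $\psi\le\alpha S_1$, so the first claim follows from (\ref{int}).

For the second claim, note that the initial cell has $\theta=\alpha$, so it does not belong to rows 1 to 4. We show that
\[
\psi(t)\le0.8-0.74\,t\quad\mbox{for }t\le0.4,\qquad\psi(t)\le0.398\quad\mbox{for }t>0.4.
\]
This gives $\int_0^1\psi\,dt\le0.2608+0.2388<\frac12$.

If $1\notin C$, Lemma \ref{II} gives $\psi\le0.463$, and $\psi\le0$ for $t>0.4$. This is enough, so assume that $1\in C$.

Let $t\le0.4$. In rows 1, 2, 3 and 5, table (\ref{table}) gives $B(0)\le0.8$ and $B(0.4)\le0.504$, and we conclude by convexity. In the other rows $B\le0.458$.

Let $t>0.4$. In rows 5 to 8 we have $B\le0.398$, using convexity in row 5. In rows 1 to 4, Lemma \ref{gap} gives $\psi\le B-\theta^2W$. The function $W$ is increasing, with $W(0.4)>1.18$ and $W(0.6)>7.8$. On $[0.4,0.6]$ we obtain, in rows 1 to 4 respectively,
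\[
\psi\le0.497-0.295,\qquad \psi\le0.502-0.131,\qquad \psi\le0.471-0.524,\qquad \psi\le0.377 .
\]
For $t\ge0.6$ we have $\psi\le2.29\,\theta-7.8\,\theta^2<0.17$.
\end{proof}

\begin{lemma}\label{third}
If $\alpha=\frac13$, then $\psi\le S_3/3$. If $\alpha=\frac23$, then $\psi\le2S_6/3$, with strict inequality outside the initial cell.
\end{lemma}
\begin{proof}
The initial cells belong to rows 2 and 3 respectively. So we may assume that $\theta<\alpha$. If $1\notin C$, Lemma \ref{II} gives $\psi\le\theta(1+t)^{-2}$. This suffices, because $(1+t)^{-2}$ is a term of both $S_3$ and $S_6$. Assume now that $1\in C$. We use the inequality $(c-t)^{-2}+(c+t)^{-2}\ge2c^{-2}$.

Let $\alpha=\frac13$. We have $(1+t)^{-2}+(2-t)^{-2}\ge\frac89$ and $(2+t)^{-2}\ge\frac19$. Hence
\[
S_3\ge1+\sum_{c\ge4,\ 3\nmid c}\frac2{c^2}>1.42 .
\]
In row 5 we have $\theta\le\frac27$, so in all possible rows $B\le0.458<1.42/3$.

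Let $\alpha=\frac23$. The same inequality gives
\[
\tfrac23S_6>H(t):=\tfrac23(1+t)^{-2}+0.128>0.294 .
\]
We compare (\ref{I}) with $H$.
\begin{itemize}
\item In row 7 we have $\theta\le\frac35$. Thus $B<0.28$ in rows 7 and 8.
\item In row 1 we use that $S_2-(1+t)^{-2}$ is increasing, hence at most $0.573$. This gives
\[
H-\psi\ge\tfrac16\big((1+t)^{-2}+(1-t)^{-2}-1\big)-0.159\ge\tfrac16-0.159>0 .
\]
\item In rows 2, 4, 5 and 6 we have $B<0.65$ and $\alpha-\theta\ge\frac4{15}$. This gives
\[
H-\psi\ge\tfrac23(1+t)^{-2}+\tfrac4{15}(1-t)^{-2}-0.789 .
\]
By H\"older's inequality, the first two terms add up to at least
$\frac14\big((2/3)^{1/3}+(4/15)^{1/3}\big)^3>0.87$.
\end{itemize}
Row 3 does not occur, since $\theta<\frac23$.
\end{proof}

\begin{proposition}\label{positive}
In Situations A and B, if the two tangent lines have different multiplicities, then $\Phi>0$.
\end{proposition}
\begin{proof}
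Let $\alpha_1<\alpha_2$ be the values of $\alpha$ for the two initial charts, so that $\alpha_1+\alpha_2=1$. If $\alpha_1\ne\frac13$, the result follows from Lemmas \ref{lower} and \ref{generic}.

If $\alpha_1=\frac13$, the second chart has $a\ge2$, so it has a breakpoint. The inequality of Lemma \ref{third} is therefore strict on an interval. By (\ref{int}),
\[
\Phi>1-\frac13\Big(1+\frac\pi{3\sqrt3}\Big)-\frac23\Big(1-\frac\pi{6\sqrt3}\Big)=0 .\qedhere
\]
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Let $2\le k<m$. Then $\chi(k)=0$, since every exceptional vertex has $N_v\ge m$. We have $k\lambda_1<2$ by Theorem \ref{lct}, and $P(k)\le0$ by Corollary \ref{sign}. Hence $M(f)\ge m$.

In case (i), property (R1) gives $\chi(m)\ne0$. In case (ii), we have $f_m=(xy)^{m/2}$ in suitable coordinates, so Theorem \ref{lct} gives $m\lambda_1=2$. If (iii) holds and (i), (ii) do not, then $P(m)>0$ by Proposition \ref{positive}.
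\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A single toric modification of $\C^2$ resolves $f$, and its exceptional vertices form a chain. By Corollary \ref{chain}, $\tilde P(k)\le0$ for $2\le k<m$. As above, it follows that $\tilde M(f)\ge m$, with equality in cases (i) and (ii). In the remaining case, $\tilde P(m)>0$ by Proposition \ref{positive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $\mult(f)<\mult(g)$, then $\mult(f)<M(g)=M(f)$. So $f$ satisfies none of the conditions (i), (ii), (iii) of Theorem \ref{A}. This proves the last assertion and the one about (MC).

A curve with two branches and two tangent lines satisfies (MC), so such a germ $f$ has at least three branches. The same holds for $g$, because the spectrum determines the number of branches. The non-degenerate case follows from Theorem \ref{B}.
\end{proof}

\section{Examples}

\begin{example}
The germ $f=x(y^2-x^3)$ has multiplicity $3$ and satisfies (MC). Its spectral numbers below $1$ are $\frac58$ and $\frac78$. The least $k$ with $\chi(k)\ne0$ is $4$, and $2/\lambda_1=\frac{16}5$, so neither of these two numbers is the multiplicity. We have
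\[
F(1)=2\sqrt2\,\pi,\qquad F(2)=0,\qquad F(3)=\tfrac23\sqrt2\,\pi .
\]
Hence $P(2)=-\frac12\sqrt2\,\pi<0$ and $P(3)=\frac49\sqrt2\,\pi>0$, so that $M(f)=3$.
\end{example}

\begin{example}\label{D6}
The germ $f=x(y^2-x^4)$ has multiplicity $3$. It is Newton non-degenerate but does not satisfy (MC). Its spectral numbers below $1$ are $\frac35$ and $\frac45$, which give $P(3)\approx-0.313$. Proposition \ref{cells} gives the same value in the form
\[
P(3)=-\frac23\int_0^{3/5}(S_3-S_6)\,dt .
\]
Thus $M(f)>3$, and the hypotheses for equality in Theorem \ref{A} cannot simply be dropped. The only nonzero value of $\chi$ is $\chi(5)=1$, and
\[
\tilde P(3)=P(3)-T_3(5,1)\approx0.51>0,
\]
in accordance with Theorem \ref{B}.
\end{example}

\end{document}
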